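# Homoclinic loops and the escape boundary in the Rössler model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without computer assistance, that the outer saddle-focus of the Rössler model has a Shilnikov loop for $b=0.3$, every $c\ge5$, and some $a\in(1/5,4/5)$. For any fixed $b\in(0,1)$ and large $c$, we show that these loops and the boundary between bounded and escaping solutions lie within $O(\sqrt{\ln c/c})$ of an explicit value $a_*\approx0.3835$. The onset of escape of the separatrix is a limit of loops with unboundedly many turns.

**Simulations suggest that the Rössler attractor is destroyed by an equilibrium lying outside it, and that homoclinic loops of this equilibrium outline the region where the attractor exists. We prove that the loops exist along an explicit, unbounded parameter range. When the time scales are well separated, we also prove that they mark the onset of escape, and we locate it. The main tool is a Lyapunov function that controls the trajectory inside the funnel, however many times it winds there.**

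## I. Introduction

We take the Rössler model [1] in the form
$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=bx+z(x-c).\tag{1}$$
Its equilibria are $O_1=(0,0,0)$ and $O_2=(c-ab,\ b-c/a,\ c/a-b)$. In our parameter range, $O_2$ has one eigenvalue $\lambda>0$ and a complex pair with real part $-\alpha<0$. Let $W^{u+}$ be the unstable separatrix that leaves $O_2$ towards increasing $y$, and $W^{u-}$ the other one. A homoclinic orbit with saddle index $\rho=\alpha/\lambda<1$ is a *Shilnikov loop*. Every neighborhood of such a loop contains horseshoes [2].

Malykh, Bakhanova, Kazakov, Pusuluri and Shilnikov [3] computed curves of primary and longer loops of $O_2$ for $b=0.3$ and $2\le c\le5$. They argued that these curves approximate the demarcation line above which solutions escape, and that the crisis corresponds to an infinitely long loop. Barrio, Blesa and Serrano [4] had earlier traced the crisis to $O_2$. The evidence for the loops and the crisis is numerical. Fowler and McGuinness [5] gave a formal large-$c$ description of the solutions as bursts of spikes.

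The rigorous results closest to ours are the following.

- Computer-assisted proofs give horseshoes [6] and strange attractors with SRB measures [7] at or near the classical parameters. They do not concern loops of equilibria.
- Igra [8] proved that one separatrix of $O_2$ is unbounded, and deduced chaos in an idealized model with an assumed heteroclinic connection.
- According to [7], Ding and Zheng [9] apply a series criterion for a Shilnikov loop at one parameter set.
- Unfolding theory [10,11] produces small loops near degenerate equilibria. Such equilibria do not occur in our range.

We know of no earlier proof of a loop of (1) on an explicit parameter range, or of the link between loops and escape.

### Main results

Put $J=[1/5,4/5]$. A *turn* of a trajectory is an excursion into $y>-b$. A loop is *primary* if it makes one turn, and *double* if it makes two.

**Theorem 1.** *Let $b=0.3$. For every $c\ge5$ there is $a\in(1/5,4/5)$ at which $W^{u+}$ forms a primary Shilnikov loop, with $0<\rho<1/2$. The least such $a$ is accumulated from below by values with double loops. Moreover, every path in $\{c\ge5,\ a\in J\}$ joining $a=1/5$ to $a=4/5$ contains a parameter with a primary loop.*

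Let $a_*\approx0.3835$ be the unique root in $J$ of
$$a\,\Gamma(a)=1,\qquad \Gamma(a)=\exp\Big[\frac{a}{\sqrt{4-a^2}}\Big(\frac{3\pi}2+\arcsin\frac a2\Big)\Big].\tag{2}$$

**Theorem 2.** *Fix $b\in(0,1)$. There are $c_0$ and $C$ such that the following hold for $c\ge c_0$ and $a\in J$, with $\delta=C\sqrt{\ln c/c}$.*

*(i) If $a\le a_*-\delta$, then $W^{u+}$ and all solutions starting sufficiently near $O_1$ are bounded. If $a\ge a_*+\delta$, they tend to infinity, except for those on the stable manifolds of $O_1$ and $O_2$.*

*(ii) For some $a$, $W^{u+}$ forms a primary Shilnikov loop. Every homoclinic value of $a$, with any number of turns, satisfies $|a-a_*|<\delta$.*

*(iii) Let $\mathcal E$ be the set of $a$ for which $W^{u+}$ tends to infinity. Its boundary in $J$ lies in the closure of the set of homoclinic values. At $a_{\rm cr}=\inf\mathcal E$, the separatrix is bounded and makes infinitely many turns. This value is the limit from above of homoclinic values whose numbers of turns tend to infinity.*

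We use shooting, in the tradition of Hastings and Troy [12] and Leonov [13] for the Lorenz system. Section II finds an escape region. Section III shows that a trajectory in the funnel must escape, return, or converge to $O_2$. Section IV follows the separatrix and proves Theorem 1. Section V proves Theorem 2.

## II. The saddle-focus $O_2$ and its escape region

Throughout, $a\in J$, and we are in one of two cases.

- **Case A:** $b=0.3$ and $c\ge5$.
- **Case B:** $b\in(0,1)$ is fixed and $c$ is sufficiently large. Implied constants depend only on $b$, and $\ell=\sqrt{c\ln c}$.

Put $k=c/a$, $K=k-b$ and $m=1+b$. In case A write $k=6.25+d$, so that $d\ge0$. Let $\phi(v)=e^v-1-v$ and $w_\pm=\max(\pm w,0)$. We use the variables
$$S=c-x,\quad Y=b-y,\quad u=z+b,$$
$$\xi=ab-S,\quad \eta=k-Y=y+K,\quad v=\ln(u/k).$$
The last three vanish at $O_2$. With $g=1-e^{-v}$, Eqs. (1) give
$$\dot S=u-Y,\qquad \dot u=bc-uS,\qquad \ddot Y-a\dot Y+Y=u,\tag{3}$$
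$$\dot\xi=-\eta-(u-k),\qquad \dot\eta=\xi+a\eta,\qquad \dot v=\xi-abg,\tag{4}$$
$$\frac{d}{dt}R^2=2ay\eta,\qquad\text{where } R^2=S^2+Y^2+2u.\tag{5}$$

The half-space $u>0$ is forward invariant, and (5) rules out blow-up in it. We work only there. When $\xi\le0$ we have $\dot u\le ab(k-u)$. Hence *the inequality $u<k$ persists as long as $\xi\le0$.*

The characteristic polynomial at $O_2$ is $(\mu+ab)(\mu^2-a\mu+1)+k(\mu-a)$. It has a root $\lambda\in(0,a)$. Put $\epsilon=a-\lambda$ and $\theta=1-\lambda\epsilon\in(0,1)$. Then
$$\theta(\lambda+ab)=k\epsilon,\qquad\text{whence}\qquad \epsilon<\frac{am}{k+1}.$$
In case A this gives $\epsilon<0.15$ and $1-a\epsilon>0.88$.

The other two roots have sum $\epsilon-ab$, which lies in $(-1,0)$ because $bk>1$. Their product is $aK/\lambda>1$. They are therefore complex, and $0<2\alpha=ab-\epsilon<\lambda$. Thus $0<\rho<1/2$.

The unstable eigenvector satisfies $\xi=-\epsilon\eta=(\lambda+ab)v$. So on $W^{u+}$ near $O_2$ we have $\xi<0$, $u<k$ and $\dot y>0$.

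**Lemma 1.** *The function $L=\eta-\theta v+\epsilon\xi$ satisfies $\dot L\le\lambda L$. Hence the set $\{L<0\}$ is forward invariant, and every solution in it tends to infinity.*

*Proof.* Equations (4) and the relation $k\epsilon=\theta(\lambda+ab)$ give
$$\dot L=\lambda L-\theta\big[\lambda\phi(v)+ab\,(\phi(v)+\phi(-v))\big].$$
If $L\to-\infty$, then $\eta+\epsilon\xi-\theta v_+\to-\infty$, so the solution leaves every bounded set. ∎

In particular $W^{u-}$ lies in $\{L<0\}$. Next we bound $u$ from below. Let $\sigma=\frac54\sqrt k$ and $s=\ln(\sigma/ab)$. In case A we have $ab\ge1.5/k$, so
$$s\le\ln(k^{3/2}/1.2)\le2.57+0.24d.\tag{6}$$
In case B, $s=O(\ln c)$.

**Lemma 2.** *As long as $L\ge0$, a solution cannot leave the region*
$$u(\sigma+\xi_-)>bc.\tag{7}$$

*Proof.* On the boundary of (7), $u<k$. If $\xi\ge0$ there, then $\dot u\ge ab(k-u)>0$.

If $\xi\le0$, then $L\ge0$ gives $\eta\ge v\ge-s-|\xi|/\sigma$. Thus $\dot\xi<k+s+|\xi|/\sigma$. Also $\dot u=u(\sigma-ab)$, so
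$$\frac1u\frac d{dt}\big[u(\sigma-\xi)\big]>\sigma(\sigma-ab)-k-s+|\xi|\Big(\sigma-ab-\frac1\sigma\Big).$$
The right side is positive. In case B this is clear. In case A it follows from (6) and $\sigma(\sigma-ab)-k\ge\frac9{16}k-0.3\sqrt k\ge2.76+0.5d$. ∎

Call a solution *admissible* if it satisfies (7) whenever $L\ge0$. Both equilibria satisfy (7). By Lemmas 1 and 2, $W^{u+}$ and all solutions starting near $O_1$ are admissible.

## III. Passages through the funnel

### A Lyapunov function

Define
$$I=\eta-v,\qquad V=\tfrac12(\xi^2+\eta^2)+k\phi(v)-\Phi(I),$$
where $\Phi(0)=0$ and $\Phi'(I)=p=\min(\kappa I,K)$. The two ingredients are adapted from the first integrals $x^2+y^2+2z$ and $ze^{-y}$ of the integrable case $a=b=c=0$ [14].

Take $\kappa=1.2$ in case A and $\kappa=1+1/(bk)$ in case B. In both cases
$$\kappa m\le2,\quad bk>\tfrac32,\quad \kappa^2<4(\kappa-1)bk,\quad \frac K\kappa\le K-b,\quad e^{K/\kappa}\ge2k\max\Big(\frac1{b^2},\frac{e^b}b\Big).\tag{8}$$
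In case A these follow from $bk\ge1.875$ and $e^{K/\kappa}>141(1+d/1.2)$.

**Lemma 3.** *In $y\le-b$ we have $\dot V<0$, except on the line $\eta=v=0$. The sets $\{y\le-b,\ L\ge0,\ V\le{\rm const}\}$ are compact. A solution that stays in $\{y\le-b,\ L\ge0\}$ tends to $O_2$.*

*Proof.* From (4), $\dot I=a(\eta+bg)$ and $\dot V=aF$, where
$$F=\eta(\eta-p)-bg(u-k+p).$$

*Step 1: $I\ge K/\kappa$.* Here $F=y\eta+bz(K-z)/u$.

If $b\le\eta\le K-b$, then $y\eta\le-b(K-b)$. Also
$$z(K-z)/u\le k+b-2\sqrt{bk}<K-b,$$
so $F<0$.

If $\eta<b$, then $u\le ke^{\eta-K/\kappa}\le b/2$ by (8), so $z\le-b/2$. This gives $F<0$ for $\eta\ge0$. For $\eta=-w<0$, the last inequality in (8) gives $F\le w(K+w)-Ke^w<0$.

*Step 2: $I\le K/\kappa$.* Here
$$F=-(\kappa-1)I^2+\beta I+v^2-bk\,[\phi(v)+\phi(-v)],\qquad \beta=(2-\kappa)v-\kappa bg.$$
If $v\ge0$, then $0\le\beta\le(2-\kappa)v$. If $v<0$, then $\beta\ge(2-\kappa)v$. Hence, unless $v<0<I$,
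$$F\le-(\kappa-1)I^2+(2-\kappa)|Iv|-(bk-1)v^2.$$
This form is negative definite by the third inequality in (8).

Now let $v=-w<0<I$. Then $\beta\le\kappa b\phi(w)$. For fixed $v$, $F$ is a concave quadratic in $I$.

If its vertex lies at or beyond $K/\kappa$, then $F$ is at most its value at $I=K/\kappa$. That value is negative by Step 1, because $\eta<K/\kappa\le K-b$ there.

Otherwise $-(\kappa-1)I^2+\beta I\le K\beta_+/(2\kappa)\le\frac12bk\phi(w)$. Taylor's formula gives
$$\tfrac12\phi(w)+\phi(-w)\ge w^2\big(\tfrac34-\tfrac w{12}+\tfrac{w^2}{48}\big)\ge\tfrac23w^2.$$
Therefore $F\le(1-\frac23bk)w^2<0$.

*Step 3: compactness.* On $\{y\le-b,\ L\ge0\}$ we have $I_+\le K+v_-$ and $I_-\le\epsilon(|\xi|+v_+)$. Thus
$$\Phi(I)\le K(K+v_-)+\kappa\epsilon^2(\xi^2+v_+^2).$$
Since $K<k$ and $\kappa\epsilon^2<1/2$, the function $V$ tends to infinity with $|(\xi,\eta,v)|$ on this set. The only invariant subset of the line $\eta=v=0$ is $O_2$. LaSalle's principle completes the proof. ∎

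We need an upper and a lower estimate for $V$. First,
$$V\le\tfrac12\xi^2+k\phi(v)+\tfrac12v^2\qquad\text{if }\ y\le-b,\ \ \xi\le0,\ \ v\le0,\ \ L\ge0.\tag{9}$$
Indeed, $\eta\ge v$ there. If $\eta\ge0$, then $\Phi(I)\ge\Phi(\eta)\ge\eta^2/2$. If $\eta<0$, then $\eta^2\le v^2$ and $\Phi\ge0$.

Second, consider a point with $y=-b$ and $\dot y\ge0$. Put $M=K-b$ and $\nu=\ln(R^2/2k)>v$. Then $\eta=M$ and $\xi\ge-aM$, so
$$\tfrac12\xi^2+u\ge\tfrac12R^2-a^2bK-2b^2.$$
The function $kv+\Phi(M-v)$ increases with $v$, and $\Phi(I)\le\kappa I^2/2$. Hence
$$V\ge\Psi(\nu):=\tfrac12M^2+k\phi(\nu)-\tfrac\kappa2(M-\nu)^2-a^2bK-2b^2.\tag{10}$$
The function $\Psi$ increases for $\nu\ge0$.

At the same point, $L\ge(1-a\epsilon)M-\nu_+$. Put $\nu_1=\ln\frac{k^2+13}{2k}$. Then $\nu_1\le1.43+0.16d$ in case A, and $\nu_1=O(\ln c)$ in case B. It follows that
$$y=-b,\quad \dot y\ge0,\quad R^2<k^2+13\quad\Longrightarrow\quad L>0.\tag{11}$$

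### Escape, capture or return

A *passage* is a maximal time interval on which $y<-b$. We call it

- *escaping* if $L<0$ somewhere on it;
- *captured* if it never ends and the solution tends to $O_2$;
- *returning* if it ends at a finite time $\tau$ with $L(\tau)>0$.

By Lemma 1 these types exclude one another.

A return may be tangential, so it need not obviously survive perturbation. Part (b) of the next lemma deals with this.

**Lemma 4.** *A passage is returning if it contains a point where either (a) $R<k$, or (b) in case A, $y\ge-0.4$ and $R^2<k^2+13$.*

*Proof.* By (5), $R$ decreases in the strip $-K<y<-b$. It suffices to show that $\eta$ stays above a positive constant. Then $R^2$ decreases at a definite rate, so the passage must end, and (11) applies.

In (a) this is immediate from $Y<R$.

In (b), use $1/a\le k/5$ and $\sqrt{(k^2+25)(k^2+13)}\le k^2+19$ to get
$$\dot Y=S+aY-a(k+b)\le\sqrt{1+a^2}\,R-a(k+b)\le aP,$$
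where
$$P=0.2k^2-k+3.5=5.0625+1.5d+0.2d^2.$$
Thus $\frac12R^2+P^{-1}\int_0^{|y|}w(K-w)\,dw$ is nonincreasing in the strip. Moreover,
$$\int_{0.4}^Kw(K-w)\,dw\ge\frac{K^3}6-0.08K\ge34.6+17d+2d^2>6.5P.$$
If $Y$ came arbitrarily close to $k$, we would obtain $R<Y$, which is impossible. ∎

**Proposition 5.** *Suppose that a passage of an admissible solution contains a point with $\xi<0$ and $u<k$. In case B, suppose also that $S=\ell$ at this point. Then the passage is escaping, captured or returning. If it is returning, then $R(\tau)^2<k^2+13$ in case A, and $R(\tau)\le C_0\ell$ in case B.*

*Proof.* Suppose the passage is not escaping. Then $L\ge0$ and (7) hold on it. If it never ends, it is captured by Lemma 3. Otherwise, by (11), it suffices to prove the bounds on $R(\tau)$.

*Case A.* Suppose first that $\xi<0$ from the given point through time $\tau$. At $\tau$ we then have $u<k$ and $0<S\le aK$. So $R^2<0.64k^2+0.36+2k<k^2+13$.

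Otherwise consider the first later time at which $\xi=0$. There $-s<v<0$. By (6), (9) and Lemma 3,
$$V(\tau)\le k\phi(-s)+\tfrac12s^2\le(6.25+d)(1.647+0.24d)+\tfrac12(2.57+0.24d)^2,$$
and so
$$V(\tau)\le13.6+3.8d+0.3d^2.$$
On the other hand,
$$\Psi(\nu_1)=\Big[\frac{k^2+13}2-k-0.1M^2-a^2bK-0.18\Big]-\nu_1(0.6\nu_1-0.53-0.2d).$$
Since $a^2b\le0.192$, the bracket is at least $15.26+3.9d+0.4d^2$. The subtracted term is at most $(1.43+0.16d)(0.328-0.104d)_+\le0.47$. Hence $\Psi(\nu_1)>V(\tau)$. By (10), $\nu<\nu_1$, which is the required bound.

*Case B.* At the given point, (7) gives $|v|=O(\ln c)$. So (9) gives $V=O(\ell^2)$. We also have $(\kappa-1)M^2=O(c)$ and $\kappa M-k=O(1)$, so $\Psi(\nu)=\frac12R^2-O(c+\nu^2)$. Either $\nu\le0$ and $R^2\le2k$, or $0<\nu<\ln R^2$ and (10) gives $R=O(\ell)$. ∎

For such passages beginning with a transversal crossing, *being escaping and being returning are open conditions* in the parameters and initial data. For escape this is clear. For return in case A, apply Lemma 4(b) shortly before $\tau$. In case B the return is transversal, since $\dot y=c-O(\ell)$ at $\tau$.

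## IV. The primary homoclinic loop

### Descent from $O_2$

Let $\zeta=-\xi$ and $\Omega=m-y$. Equations (3) give
$$\ddot\zeta+S\dot\zeta+\Omega\zeta=am\eta.$$
Therefore $Q=\dot\zeta^2+\Omega\zeta^2-2am\eta\zeta$ satisfies
$$\dot Q=-2S\dot\zeta^2-\dot y\,\zeta(\zeta+2am).$$

Follow $W^{u+}$ up to the first zero $t_*\le\infty$ of $\dot y$. As long as $\zeta>0$, $Q$ decreases from $0$. At a zero of $\zeta$ we would have $Q\ge0$. So $\zeta>0$ and $Q<0$ up to and including $t_*$. For $y\le0$ this implies
$$\dot\zeta^2<\frac{(am\eta)^2}{\Omega},\qquad \dot y=a\eta-\zeta>a\eta\Big(1-\frac{2m}\Omega\Big).\tag{12}$$

Put $T^2=S^2+2u$ and $N=\frac12T^2-Y=\frac12S^2+\dot\zeta$. Then
$$T\dot T=Sy+bx=b\dot y+y\zeta,\qquad \dot N=am\eta-\Omega\zeta.\tag{13}$$

Choose $y_1\in(m,K)$ and set $\zeta_1=am(K-y_1)/(m+y_1)$. By (12), the separatrix reaches $y=-y_1$ before $t_*$. Until then, whenever $\dot N\ge0$, we have $\zeta\le\zeta_1$ and $\dot\zeta<\zeta_1\sqrt{m+y_1}$. Since $N$ starts at $a^2b^2/2$, it stays below
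$$\tfrac12(\zeta_1+ab)^2+\zeta_1\sqrt{m+y_1}.$$
For $-y_1\le y\le0$, the quantity $\frac12T^2-by$ is nonincreasing by (13). On that stretch, therefore,
$$T^2\le T_0^2:=(\zeta_1+ab)^2+2\zeta_1\sqrt{m+y_1}+2my_1+2b.\tag{14}$$
It follows that $\dot y>r_0+ay$ there, where $r_0=c-T_0$. If $r_0>am$, this bound and (12) show that the separatrix reaches $y=0$ with $\dot y>0$ throughout.

In case B take $y_1=c^{2/3}$. Then $T_0=O(c^{1/3})$.

In case A take $y_1=2.7$. Then
$$T_0^2=(0.325c-0.675a)^2+1.3c-3.9a+7.62.$$
This decreases with $a$. Also $0<\partial_cT_0<0.325$, because $T_0>0.325c-0.675a+2$. At $c=5$ we have $T_0<3.95$ for $a=1/5$, and $3.48<T_0<3.5$ for $a=4/5$. Hence
$$\frac b{T_0}<0.09,\qquad r_0>1.05>am,\qquad r_0>1.5+0.675(c-5)\ \text{ if } a=\tfrac45.\tag{15}$$

### The turn around $O_1$

We compare with the linear equation $\ddot w-a\dot w+w=0$, whose phase curves solve $dq/dw=a-w/q$. Put
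$$\omega=\sqrt{1-a^2/4},\qquad \gamma(a)=\exp\Big[\frac a{2\omega}\Big(\frac\pi2+\arcsin\frac a2\Big)\Big],\qquad \Delta=e^{\pi a/2\omega}.$$
A linear solution leaving $w=0$ with speed $r>0$ first stops at $\gamma(a)r$. One starting from rest at $-h$ next stops at $\Delta h$. Note that $\gamma\Delta=\Gamma$.

Multiply the last equation in (3) by $e^{-at/2}\sin\omega t$ and integrate over $[0,\pi/\omega]$. Since $u>0$ and the time origin is arbitrary, we obtain
$$Y(t+\pi/\omega)+\Delta\,Y(t)>0.\tag{16}$$

**Lemma 6.** *Let an admissible solution have $\dot Y=0$ and $Y=-h<0$ at some time. Then $\dot Y>0$ afterwards, at least until $Y$ reaches $\Delta h$. If $(1-a\epsilon)(\Delta h-k)>s$, the ensuing passage is escaping.*

*Proof.* The phase curve $q=\dot Y$ satisfies $dq/dY>a-Y/q$. It starts above the linear one, since initially $\ddot Y>h$. Comparison proves the first claim.

Suppose the passage is not escaping. If $\dot Y$ stayed positive forever, Lemma 3 would give $Y\to k<\Delta h$, which is impossible. So $\dot Y$ vanishes at a point with $\eta\le k-\Delta h$. There $\xi=-a\eta>0$, and (7) gives $v>-s$. Thus $L<(1-a\epsilon)\eta+s<0$, a contradiction. ∎

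For the rest of this section we are in case A. On the rising part of $W^{u+}$ with $y\ge0$, set
$$r=c-\max(T,T_0)+ay<\dot y.$$
At $y=0$ we have $r=r_0$. While $r>0$, Eqs. (13) and (15), together with $\zeta<T$, give
$$\frac{dr}{dy}\ge(a-0.09)-\frac yr\quad\text{almost everywhere.}$$
So $\dot y$ cannot vanish before $y=\gamma(a-0.09)r_0$. By (16), $t_*$ is finite. Therefore
$$h:=y(t_*)-b\ge\gamma(a-0.09)\,r_0-0.3>0.75.\tag{17}$$

Since $\Delta h>2b$, Lemma 6 shows that the separatrix then descends monotonically and crosses $y=-b$ transversally. On the way down, $\xi=\dot y-a\eta<0$. Thus $\xi<0$ and $u<k$ hold all the way from $O_2$ to this crossing.

The crossing depends continuously on $(c,a)$, and Proposition 5 applies to the passage that follows it. We call this the *first passage*.

### Shooting in $a$

*At $a=4/5$ the first passage is escaping.* We have $\gamma(0.71)>2$ and $\Delta>3.9$. So (15) and (17) give
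$$\Delta h-k>3.9\,[2.7+1.35(c-5)]-1.25c>4.2+4(c-5).$$
Here $1-a\epsilon>0.88$ and $s\le2.57+0.3(c-5)$. Lemma 6 applies.

*At $a=1/5$ the first passage is returning.* Now $\gamma<1.2$, $\Delta<1.4$ and $2\pi/\omega<6.4$.

When the separatrix rises through $y=b$, we have $\dot y=c-\zeta<c$. Above that level, $q=\dot y$ satisfies $dq/dy<a-(y-b)/q$. Hence $h\le\gamma c$, and $y\le1.26c$ throughout the turn.

By (16), $Y(t_*\pm\pi/\omega)>h/\Delta>b$. So the excursion into $y>0$ lasts less than $6.4$. At its start $R<c$ by (14). By (5), at its end
$$R^2<c^2+2\cdot6.4\cdot1.26c\cdot1.252c<25c^2=k^2.$$
After that $R$ decreases, and Lemma 4(a) applies.

To obtain longer loops we use a standard local fact [15–17].

**Splitting formula.** *Consider a smooth family with a Shilnikov loop. Let $\mu$ be the signed distance from the local stable manifold at which the separatrix comes back, positive on the side of the separatrix. For small $\mu>0$ it comes back a second time, at distance*
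$$\mu+B\mu^\rho\cos(\varpi\ln\mu+\varphi)+o(\mu^\rho).$$
*Here $B\ne0$, $\varpi\ne0$ and $\varphi$ depend continuously on the parameters.*

In particular, the second distance changes sign infinitely often along any parameter path on which $\mu\to0^+$. In (1), a negative distance makes the separatrix follow $W^{u-}$ into $\{L<0\}$.

*Proof of Theorem 1.* The parameters with an escaping first passage and those with a returning one form disjoint open subsets of the half-strip. They contain its upper and lower edges, respectively. Any path between the edges therefore contains a parameter in neither set. By Proposition 5, the first passage is captured there, which gives a primary loop. The bound on $\rho$ was proved in Sec. II.

For fixed $c$, let $a_1$ be the least $a$ whose first passage is not returning. By openness, the passage is captured at $a_1$. Just below $a_1$ it is returning, so $\mu>0$. The splitting formula then gives double loops accumulating at $a_1$. ∎

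## V. The demarcation line for large $c$

We are now in case B. Let
$$\Sigma=\{|y|\le b,\ R\le\max(C_0,2)\,\ell\}.$$
By (14), $W^{u+}$ enters $\Sigma$. Let $(\bar x,\bar y)$ solve $\dot x=-y$, $\dot y=x+ay$ with initial point $(c,0)$. The first maximum of $\bar y$ is $\gamma c$, and its first minimum is $-\Gamma c$.

**Lemma 7.** *An admissible solution starting in $\Sigma$ makes one turn and crosses $y=-b$ transversally. The ensuing passage is escaping, captured, or returns to $\Sigma$. For a suitable $C$, it is escaping if $a\ge a_*+\delta$ and returning if $a\le a_*-\delta$.*

*Proof.* On bounded time intervals, (5) gives $R=O(c)$. Put $\tilde T=\sqrt{T^2+c}$. While $y\ge-b$, Eq. (13) and $\dot S=y+z$ give
$$\frac d{dt}(\tilde T-S)\le-z+O(\sqrt c).$$
The difference $\tilde T-S$ is positive and initially $O(\ell)$. Since $z>-b$, it follows that $\int|z|\,dt=O(\ell)$. Variation of constants yields
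$$(x,y)=(\bar x,\bar y)+O(\ell).\tag{18}$$
As $\dot y=x+ay$, this also controls $\dot y$. So the solution makes one turn and crosses $y=-b$ transversally at time $\pi/\omega+o(1)$.

During the last unit of time before the crossing, $S\ge c$. By (3), $u\le b+1$ at the crossing. Afterwards, as long as $S\ge\ell$, we have $u\le\max(b+1,bc/\ell)=O(\sqrt c)$, so (18) persists.

When $\bar y$ next vanishes, $\bar x=\Delta^2c$, and $\Delta^2-1$ is bounded away from zero. The solution therefore reaches $S=\ell$ at a time $t'$ within the passage. Proposition 5 now gives the three alternatives.

The function $a\Gamma(a)$ has derivative at least $1$, and $\delta=C\ell/c$. If $a\ge a_*+\delta$, then for large $C$
$$\Delta h-k=(\Gamma-1/a)c+O(\ell)>\ell,$$
and Lemma 6 gives escape. If $a\le a_*-\delta$, then for large $C$
$$R(t')\le Y(t')+O(\ell)\le\Gamma c+O(\ell)<k,$$
and Lemma 4(a) gives return. ∎

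An admissible solution through $\Sigma$ whose later passages all return is bounded. Indeed, in each cycle $R=O(c)$ up to time $t'$. From $t'$ to the return, the solution lies in one fixed compact set, by Lemma 3 and the bound $V=O(\ell^2)$.

*Proof of Theorem 2(i).* The claims about $W^{u+}$ follow from Lemma 7. Consider a solution starting near $O_1$. As long as $S\ge\ell$, it has $u=O(\sqrt c)$.

Suppose that it never reaches $S=\ell$. Then $(x,y)$ is bounded, since otherwise the linear rotation with bounded forcing would carry $x$ beyond $c$. Moreover,
$$\frac d{dt}(x^2+axy+y^2-z^2)=a(x^2+axy+y^2)-z(2mx+ay)+2Sz^2.$$
For $S\ge\ell$ the right side is positive away from $O_1$. By LaSalle's principle, the solution tends to $O_1$.

Otherwise, let $t'$ be the first time at which $S=\ell$. There $Y\ge u>0$. So either the point lies in $\Sigma$, or $y<-b$ and Proposition 5 applies. For $a\ge a_*+\delta$, Lemma 7 now shows that the solution escapes or tends to $O_2$.

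Now let $a\le a_*-\delta$, and suppose $y(t')<-b$. By starting close enough to $O_1$, we may assume $t'>2\pi/\omega$. On $[t'-2\pi/\omega,t']$, the pair $(x,y)$ is within $O(\sqrt c)$ of a solution of the linear system. That solution crosses the positive $x$-axis in this interval, at some $x\le c+O(\sqrt c)$. Hence $Y(t')\le\Gamma c+O(\sqrt c)$.

Enlarging $C$ if necessary, we get $R(t')<k$. So the solution returns to $\Sigma$, and by Lemma 7 it is bounded. ∎

*Proof of Theorem 2(ii) and (iii).* Number the passages of $W^{u+}$ that follow its successive turns. Let $\mathcal R_n\subset J$ be the set of $a$ for which the first $n$ passages return. Let $\mathcal E_n$ and $\mathcal H_n$ be the sets for which the first nonreturning passage is the $n$th and is escaping or captured, respectively. By Lemma 7,
$$J=\mathcal R_n\sqcup\bigsqcup_{j\le n}(\mathcal E_j\sqcup\mathcal H_j),\qquad \mathcal E=\bigcup_n\mathcal E_n.$$
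The sets $\mathcal R_n$ and $\mathcal E_j$ are open in $J$. Every $\mathcal R_n$ contains $[1/5,a_*-\delta]$, and $\mathcal E_1$ contains $[a_*+\delta,4/5]$. Since $J$ is connected, $\mathcal H_1\ne\emptyset$, and (ii) follows.

A boundary point of $\mathcal E_n$ lies in none of the open sets of the partition, so it is homoclinic. Every neighborhood of a point of $\partial\mathcal E$ meets some $\mathcal E_n$ and its complement. Thus $\partial\mathcal E$ lies in the closure of the homoclinic values.

Finally, put $a_n=\min(J\setminus\mathcal R_n)$. This sequence is nonincreasing. By openness, $a_n\in\mathcal H_j$ for some $j\le n$. Just below $a_n$ the $j$th passage returns, so the splitting $\mu$ is positive. The splitting formula then gives escaping parameters below $a_n$. Hence $a_{\rm cr}<a_n$ for every $n$.

Since $\mathcal E_n\subset[a_n,4/5]$, we also have $a_{\rm cr}\ge\lim a_n$. So $a_n\to a_{\rm cr}$ from above, and $a_{\rm cr}$ belongs to every $\mathcal R_n$. At $a_{\rm cr}$ the separatrix is therefore bounded and makes infinitely many turns. Each $\mathcal R_N$ is a neighborhood of $a_{\rm cr}$, so the number of turns of the loop at $a_n$ tends to infinity. ∎

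## Conclusion

At $b=0.3$, primary loops of $O_2$ exist from $c=5$, the right edge of the window in which they were computed in [3], to $c=\infty$. For large $c$ and any fixed $b\in(0,1)$, all loops of $O_2$ with $a\in J$ and the demarcation line converge to the same value $a_*$, which does not depend on $b$. Theorem 2(iii) proves, for the separatrix, the description of the crisis as an infinitely long loop proposed in [3].

We have not proved uniqueness of the primary value, treated $c<5$, or made $c_0$ explicit. The loops of $O_1$, the periodicity hubs and the $h_1$-interior hypothesis of [3] are not addressed here.
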